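# String attractors and multidimensional words

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern attractor of a word is a set of positions crossed by some occurrence of every finite pattern. Béaur, Gheeraert and Hellouin de Menibus determined the bi-infinite words that have a finite one. We determine them on $\mathbb Z^d$ for every $d$, with no recurrence hypothesis: they are built from periodic words and from codings of translations on circles and lines, by at most $d$ nested substitutions along subgroups. For uniformly recurrent words, we show that capturing the connected patterns is enough. We also settle a question of Barbieri and Labbé on the complexity of multidimensional Sturmian words: the answer is positive in dimension two, up to renaming letters, and negative in every higher dimension.

## 1 Introduction

String attractors were introduced by Kempa and Prezza (2018) as a common framework for dictionary compression. A set of positions in a word is a string attractor if each factor has an occurrence containing one of these positions. It is a *pattern attractor* if the same holds for all finite patterns, including those with gaps.

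Béaur, Gheeraert and Hellouin de Menibus (2026) proved that a bi-infinite word has a finite string attractor exactly when it is periodic, eventually periodic, or a shift of a characteristic quasi-Sturmian word. They also proved that these are the words with a finite pattern attractor, and they proposed the extension to higher dimensions as further work. On $\mathbb Z^d$, the closest result we know of is due to Barbieri and Labbé (2025). It yields finite attractors for the characteristic multidimensional Sturmian words, and characterises these words among the uniformly recurrent asymptotic pairs that satisfy a flip condition.

The one-dimensional proof starts from the classification of words of complexity $n+k$, which has no known counterpart on $\mathbb Z^d$. We take a different route and obtain a characterisation in every dimension. Its building blocks are the *elementary* words (Definition 9). Such a word codes the orbit of $0$ under a translation action on a union of points, lines or circles, using half-open intervals whose endpoints lie on that orbit. We call it *circular* when the space is a finite union of circles and at least one circle is cut.

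**Theorem (Main result – Theorem 17 and Corollary 19).** *A word $x\in\mathcal A^{\mathbb Z^d}$ has a finite pattern attractor if and only if it is a tower, which means, by induction on the dimension, that one of the following holds:*

- *$x$ is periodic;*
- *$x$ is obtained from a non-periodic elementary word $y$, with group of periods $H$, by replacing the content of finitely many cosets of $H$ with a lower-dimensional tower that agrees with $y$ on arbitrarily large balls of $H$.*

*A uniformly recurrent word has a finite pattern attractor if and only if it is periodic or circular.*

We add three comments. First, for $d=1$ the replacement step is trivial and the three known families reappear. The formula $n+k$ for the complexity also has an analogue (Proposition 20).

Second, factors can be generalised to connected patterns, as in Barbieri and Labbé (2025), or to rectangular blocks, as in Romana, Sciortino and Urbina (2024). For uniformly recurrent words, connected patterns lead to the same characterisation (Theorem 21). In general the three notions are distinct already for $d=2$, as Béaur et al. suspected for strings and patterns. We do not classify attractors for rectangular blocks.

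Third, our tools settle Question 1 of Barbieri and Labbé (2025), which asks whether multidimensional Sturmian words are characterised by their complexity on connected supports (Theorem 24).

A finite pattern attractor forces the maximal pattern complexity of Kamae and Zamboni (2002) to be linear. Le, Pavlov and Schlortt (2025) showed that recurrent one-dimensional words with this property come from circle rotations or odometers. The idea of bounding the number of discontinuities of a coding, and then identifying the underlying group, is theirs. Their work relies on the theory of minimal null systems. We replace that theory with a counting argument (Lemma 5) which needs no recurrence and also produces non-compact groups.

Section 2 fixes notation and Section 3 gathers general tools. The main result is proved in Section 4. Section 5 deals with connected supports.

## 2 Preliminaries

### 2.1 Words and shift spaces

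Since subgroups and quotients of $\mathbb Z^d$ will appear, we work on an arbitrary finitely generated abelian group $G$. A *word* is an element $x\in\mathcal A^G$, where $\mathcal A$ is a finite alphabet. The shifts are defined by $(\sigma^gx)_n=x_{n+g}$, and a *shift space* is a closed shift-invariant set of words.

For a subgroup $H$, we write $\overline{\mathcal O}_H(x)$ for the closure of $\{\sigma^hx\mid h\in H\}$, and $\overline{\mathcal O}(x)$ when $H=G$. The *group of periods* of $x$ is $\mathrm{Per}(x)=\{g\mid\sigma^gx=x\}$. The word $x$ is *periodic* if this group has finite index, and *uniformly recurrent* if $\overline{\mathcal O}(x)$ is minimal. A shift space is *free* if none of its words has a non-zero period. We write $\Delta(x,y)=\{n\mid x_n\ne y_n\}$ and $\mathbb T=\mathbb R/\mathbb Z$.

We use two simple facts, the first of which follows from compactness.

**(F1)** If $X$ is free and $M\subset G\setminus\{0\}$ is finite, there is a finite set $Q$ such that $(\sigma^gz)|_Q\neq z|_Q$ for all $z\in X$ and $g\in M$.

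**(F2)** If the $H$-orbit of $z$ is infinite, every non-empty $H$-invariant subset of $G$ meets infinitely many cosets of $\mathrm{Per}(z)$.

For a finite set $S$, let $p_X(S)=\#\{z|_S\mid z\in X\}$ and $p_x(S)=p_{\overline{\mathcal O}(x)}(S)$. We say that $X$ has *linear complexity, with slope $C$*, if there is a constant $C'$ such that $p_X(S)\le C\,\#S+C'$ for all finite $S$.

### 2.2 Attractors

**Definition 1 (Attractors).** Let $S\subset G$ be finite and non-empty. An *occurrence* of the pattern $x|_S$ is an element $g\in G$ such that $x_{s+g}=x_s$ for all $s\in S$. It *crosses* $\Gamma\subset G$ if $S+g$ meets $\Gamma$, and we then say that $\Gamma$ *captures* the pattern.

The set $\Gamma$ is a *pattern attractor* of $x$ if it captures $x|_S$ for every $S$. Given a finite generating set of $G$ (the standard basis for $\mathbb Z^d$), it is a *connected attractor* if it captures $x|_S$ for every $S$ that is connected in the Cayley graph.

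On $\mathbb Z$, connected attractors are the usual string attractors. The following properties are immediate.

- If $\Gamma$ captures all patterns whose support is a translate of $S$, then $p_x(S)\le\#(\Gamma-S)$. So a finite pattern attractor implies linear complexity.
- If $x'_n$ is a function of $(\sigma^nx)|_Q$, with $Q\ni0$ finite and connected, and $\Gamma$ is an attractor of $x$, then $\Gamma-Q$ is an attractor of $x'$ of the same kind.
- If $H\le\mathrm{Per}(x)$, we may view $x$ as a word on $G/H$. This does not affect the existence of a finite pattern attractor. Moreover a connected attractor projects to a connected attractor, because connected sets lift to connected sets.

## 3 Attractors toolbox

### 3.1 Periodicity

Let $\Lambda\le G$ have finite index, and let $E$ be a finite symmetric generating set of $\Lambda$. Our first lemma extends the argument used by Béaur et al. (2026) for eventually periodic words.

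**Lemma 2.** *Let $x$ be a map from $G$ to any set, and let $R$ be a transversal of $\Lambda$. Then $R\cup\{n\mid x_{n+e}\ne x_n\text{ for some }e\in E\}$ is a pattern attractor of $x$.*

*Proof.* Translate $S$ by successive elements of $E$ so as to bring one of its points into $R$. The pattern does not change before the first time the support meets the given set. ∎

The set $U_E=\{y\mid y_e\ne y_0\text{ for some }e\in E\}$ is clopen. A word is fixed by $\Lambda$ if and only if its orbit avoids $U_E$.

Call a shift space *just-infinite* if it is infinite and every smaller shift space is finite. The next lemma is essentially known; see Ballier, Durand and Jeandel (2008) and Meyerovitch and Salo (2019).

**Lemma 3.** *Every infinite shift space contains a just-infinite shift space $Z$. Such a space contains a non-periodic word. All its non-periodic words have a dense orbit in $Z$, and hence the same group of periods.*

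*Proof.* A shift space is infinite if and only if it meets $U_E$ for every choice of $\Lambda$ and $E$. By compactness, the intersection of a chain of infinite shift spaces is infinite, so Zorn's lemma provides $Z$.

If all words of $Z$ were periodic, $Z$ would be countable and would have an isolated point. Removing the orbit of that point would leave a smaller infinite shift space. Finally, the orbit closure of a non-periodic word of $Z$ is infinite, so it equals $Z$. ∎

### 3.2 Linear complexity

In this subsection, $X$ has linear complexity with slope $C$.

**Lemma 4.** *Let $z^1,\dots,z^m\in X$ be distinct. Assume that for every finite $S$ there is $g\in G$ such that, for each $j$, two words of $X$ agree with $z^j$ on $S$ and differ from each other at $g$. Then $m\le C$.*

*Proof.* Once $S$ distinguishes the words $z^j$, we have $p_X(S\cup\{g\})\ge p_X(S)+m$. Iterating gives $m\le C$. ∎

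The following consequence drives the whole proof.

**Lemma 5.** *Let $(z_i)$ and $(z_i')$ be sequences in $X$ with the same limit $z$. Let $g_i\in G$ be such that $\sigma^{g_i}z_i\to y$ and $\sigma^{g_i}z'_i\to y'$. Then $\Delta(y,y')$ meets at most $C$ cosets of $\mathrm{Per}(z)$.*

*Proof.* Let $h_1,\dots,h_m\in\Delta(y,y')$ lie in distinct cosets, so that the words $\sigma^{h_j}z$ are distinct. Fix a finite $S$. For $i$ large, $\sigma^{h_j}z_i$ and $\sigma^{h_j}z_i'$ agree with $\sigma^{h_j}z$ on $S$, while their letters at $g_i$ are $y_{h_j}\neq y'_{h_j}$. Lemma 4 applies. ∎

**Lemma 6.** *If $X=\overline{\mathcal O}(x)$, then $X$ contains finitely many periodic words.*

*Proof.* Assume otherwise. By Lemma 3, some non-periodic word $z$ is a limit of periodic words $z_i\in X$. We also have $\sigma^{a_i}x\to z$ for some $a_i\in G$.

Let $q\in X$ be periodic. The word $x$ contains arbitrarily large patterns of $q$, and $\mathrm{Per}(z_i)$ has finite index. So we can choose $g_i\in\mathrm{Per}(z_i)$ such that, along a subsequence, $\sigma^{g_i+a_i}x$ converges to a shift $q'$ of $q$. By Lemma 5, $\Delta(z,q')$ meets finitely many cosets of $\mathrm{Per}(z)$.

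The difference set of two periodic words is invariant under a subgroup of finite index. By (F2), the words $q'$ obtained from the various $q$ are therefore all equal. So $X$ has a single periodic orbit, a contradiction. ∎

In the situation of Lemma 6, choose $\Lambda$ fixing every periodic word of $X$. We call $U=U_E\cap X$ a *defect set* of $X$. It is compact and open, consists of non-periodic words, and meets the orbit of every non-periodic word of $X$.

### 3.3 Grafts

**Definition 7 (Graft).** Let $y\in\mathcal A^G$, let $H=\mathrm{Per}(y)$, and let $T\subset G$ be finite and non-empty. A word $x$ is a *graft on $y$ along $T$* if $x$ agrees with $y$ outside $T+H$ and $y\in\overline{\mathcal O}_H(x)$. Its *tube word* $x^T\in(\mathcal A^T)^H$ is defined by $x^T_h=(x_{h+t})_{t\in T}$.

The word $y^T$ is constant, with letter $y|_T$. The condition $y\in\overline{\mathcal O}_H(x)$ says that $x^T$ contains arbitrarily large balls filled with this letter. If the elements of $T$ are distinct modulo $H$, every such word on $H$ is the tube word of a unique graft.

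**Proposition 8.** *Let $x$ be a graft on $y$ along $T$, where $y$ has a finite pattern attractor. Then $x$ has a finite pattern attractor if and only if $x^T$ has one.*

*Proof.* $(\Leftarrow)$ Adding to $T$ points from new cosets of $H$ only renames the letters of $x^T$. So we may assume that $T+H$ contains a pattern attractor of $y$. Let $\Gamma$ be a finite pattern attractor of $x^T$, and consider a pattern $x|_S$.

If $S$ avoids $T+H$, then $x|_S=y|_S$ has an occurrence $g$ in $y$ crossing $T+H$. Some $\sigma^hx$ with $h\in H$ agrees with $y$ on $S+g$, so $g+h$ is an occurrence in $x$ crossing $T+H$. We may therefore assume that $S$ meets $T+H$.

Let $S'=\{h\in H\mid (h+T)\cap S\neq\emptyset\}$. An occurrence of $x^T|_{S'}$ crossing $\Gamma$ is also an occurrence of $x|_S$, since $x$ is $H$-invariant outside $T+H$. It crosses $\Gamma+T$.

$(\Rightarrow)$ Let $\Gamma$ be a finite pattern attractor of $x$, and put $w=x^T$. Since $p_w(S)\le p_x(S+T)$, the space $\overline{\mathcal O}(w)$ has linear complexity. Let $U$ be a defect set of this space, given by $E\subset H$, and let $M=\{h\in H\mid\sigma^hw\in U\}$.

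We claim that there is a finite $Q\supset T$ such that, for $h\in M$, all occurrences of $x|_{h+Q}$ belong to $H$. Otherwise, there are $h_i\in M$ and $c_i\notin H$ such that $\sigma^{h_i}x$ and $\sigma^{h_i+c_i}x$ converge to the same word $z$. As $z^T\in U$, the $H$-orbit of $z$ is infinite, and $z_{t+e}\ne z_t$ for some $t\in T$ and $e\in E$. Since $x$ is $H$-invariant outside $T+H$, this forces $c_i+t\in T+H$ for large $i$. We may thus assume that all $c_i$ lie in one coset $c+H\ne H$.

Let the finite sets $S_i$ increase to $G$. Choose $g_i\in H$ such that $\sigma^{g_i+h_i}x$ agrees with $y$ on $S_i\cup(S_i+c_i)$. Then $\sigma^{g_i+h_i}x\to y$ and $\sigma^{g_i+h_i+c_i}x\to\sigma^cy$. By Lemma 5, $\Delta(y,\sigma^cy)$ meets finitely many cosets of $\mathrm{Per}(z)$. This set is non-empty and $H$-invariant, which contradicts (F2). The claim follows.

By Lemma 2, it suffices to capture the patterns $w|_S$ for which $S$ meets $M$. An occurrence of $x|_{S+Q}$ crossing $\Gamma$ lies in $H$ by the claim. It is then an occurrence of $w|_S$ crossing the finite set $(\Gamma-Q)\cap H$. ∎

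## 4 Finite pattern attractors

### 4.1 Elementary words

**Definition 9 (Elementary word).** Let $K=L\times D$, where $L$ is $\{0\}$, $\mathbb R$ or $\mathbb T$, and $D$ is a discrete abelian group. Let $\pi\colon G\to K$ be a homomorphism with dense image. The word $f\circ\pi$ is *elementary* if $f\colon K\to\mathcal A$ satisfies the following conditions.

- **(E1)** $f$ is right-continuous in the first variable and has finitely many discontinuities, all of them in $\pi(G)$.
- **(E2)** $D$ has a subgroup of finite index such that, for each $\lambda$ in this subgroup, $f(\cdot,\delta+\lambda)=f(\cdot,\delta)$ for all but finitely many $\delta\in D$.

The word is *circular* if moreover $L=\mathbb T$, $D$ is finite and $f$ has a discontinuity.

Circular words are non-periodic. They are uniformly recurrent, since each pattern occurs whenever $\pi(g)$ falls in a certain arc of the compact group $K$.

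**Example 10.** The following words on $\mathbb Z^2$ are elementary:

- a periodic word modified at finitely many positions, with $K=\mathbb Z^2$;
- the indicator of $\{(i,j)\mid i+j\sqrt2\ge0\}$, with $K=\mathbb R$;
- a characteristic Sturmian word written on one row of a constant word, with $K=\mathbb T\times\mathbb Z$;
- the indicator of $\mathbb Z\times\{0\}$, with $K=\mathbb Z$.

The indicator of $\mathbb N\times\{0\}$ is a graft on the last of these, with tube word $\cdots000111\cdots$.

**Proposition 11.** *Every elementary word has a finite pattern attractor.*

*Proof.* The group $D$ is a quotient of $G$. By (E2) and Lemma 2, the map $\delta\mapsto f(\cdot,\delta)$ has a finite pattern attractor $D_0$. We enlarge it so that $L\times D_0$ contains all discontinuities. Let $P\subset\pi(G)$ consist of the discontinuities and one point of each $L\times\{\delta\}$ with $\delta\in D_0$. If $L=\mathbb R$, we take these points strictly to the left of all discontinuities.

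Given $S$, there is $k\in K$ such that $f(k+\pi(s))=f(\pi(s))$ for all $s\in S$, and such that $k+\pi(S)$ meets $L\times D_0$. Move $k$ to the left along $L$ until $k+\pi(S)$ first meets $P$; no move is needed if $L=\{0\}$. By right-continuity, the pattern does not change.

If $P$ is never met, then $L=\mathbb R$ and each point of $k+\pi(S)$ is to the left of the points of $P$ on its line. We then move $k$ to the right. The first point of $P$ to be met is not a discontinuity, so again the pattern does not change.

In the end, $k\in P-\pi(S)$. Hence any finite $\Gamma$ with $\pi(\Gamma)=P$ is a pattern attractor. ∎

### 4.2 Just-infinite shift spaces

In this subsection, $Z$ is just-infinite and has linear complexity with slope $C$. Let $Z'$ be its set of non-periodic words, $H$ their common group of periods, and $U$ a defect set of $Z$. If $Z=Z'$, finitely many shifts of $U$ cover $Z$, so $U$ is infinite.

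**Proposition 12.** *If $U$ is finite, every word of $Z'$ is elementary.*

*If $U$ is infinite, there exist a non-discrete locally compact metrisable abelian group $K$, a homomorphism $\pi\colon G\to K$ with dense image and kernel $H$, and a proper continuous surjection $\theta\colon Z'\to K$, with the following properties.*

1. *$\theta(\sigma^gz)=\theta(z)+\pi(g)$. Moreover, $\theta(y)=\theta(y')$ if and only if $\Delta(y,y')$ meets finitely many cosets of $H$.*
2. *The set $B$ of points of $K$ having two preimages that differ at position $0$ satisfies $1\le\#B\le C$.*
3. *The formula $f(\theta(z))=z_0$ defines a continuous map $f\colon K\setminus B\to\mathcal A$. It takes at least two values in every neighbourhood of each point of $B$.*

*Proof.* Passing to $G/H$, we assume that $H=\{0\}$ and $G$ is infinite. If $U$ is finite, each $z\in Z'$ satisfies $z_{n+e}=z_n$ for all $e\in E$ and all but finitely many $n$. So $z$ is elementary with $K=G$. Assume from now on that $U$ is infinite.

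*The quotient space.* Write $y\sim y'$ if $\Delta(y,y')$ is finite. Let $y\in Z'$. Its orbit is dense, so there are distinct $g_i$ such that $\sigma^{g_i}y$ converges to some $z\in U$. If $y'\sim y$, then also $\sigma^{g_i}y'\to z$. Hence $y'\in Z'$, and Lemma 5, applied with the shifts $-g_i$, gives $\#\Delta(y,y')\le C$. Equivalent periodic words are equal.

So $\sim$ is the closed relation $\#\Delta\le C$, and $\hat K=Z/{\sim}$ is compact and metrisable. Let $\theta$ be the quotient map and $K=\theta(Z')$. The group $G$ acts on $\hat K$. The set $\hat K\setminus K$ is finite and invariant, and every point of $K$ has a dense orbit.

*The group structure.* Let $z_i\to z\in Z'$ and let $g_i\in G$ be arbitrary. By Lemma 5, every limit point of $(\sigma^{g_i}z_i,\sigma^{g_i}z)$ is an equivalent pair. Hence the maps $k\mapsto g\cdot k$ from $K$ to $\hat K$ are equicontinuous. We adapt the classical construction of a group from an equicontinuous action.

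By the Arzelà–Ascoli theorem, these maps have a compact closure $\mathcal E$ in $C(K,\hat K)$, for uniform convergence on compact sets. Each $\tau\in\mathcal E$ commutes with $G$. As orbits in $K$ are dense, $\tau$ is determined by its value at any one point of $K$. For the same reason, $\tau(K)$ is contained either in $K$ or in $\hat K\setminus K$. Evaluation at any point of $K$ is thus a continuous injection $\mathcal E\to\hat K$ with dense image, that is, a homeomorphism.

Fix $o\in K$ and let $\tau_k\in\mathcal E$ send $o$ to $k$. Put $k+\ell=\tau_k(\ell)$ for $k,\ell\in K$, and put $\pi(g)=g\cdot o$. This operation on $K$ is continuous and satisfies $\pi(g)+\ell=g\cdot\ell$. By density, it is associative and commutative, with neutral element $o$.

For $\ell\in K$, there is a unique $k\in\hat K$ with $\tau_k(\ell)=o$, and it lies in $K$. The map $\ell\mapsto k$ has a closed graph in $K\times\hat K$, so it is continuous. Thus $K$ is a topological group and property 1 holds.

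If $\pi(g)=0$, then $\sigma^gy\sim y$. With $y$, $g_i$ and $z$ as in the first step, we get $\sigma^gz=z$, so $g=0$. The distinct points $\pi(g_i)$ converge in $K$, so $K$ is not discrete.

*The set $B$.* Being infinite and compact, $U$ contains a sequence $z_i\to z$ with $z_i\ne z$. Take $g_i\in\Delta(z_i,z)$. A limit point of $(\sigma^{g_i}z_i,\sigma^{g_i}z)$ is an equivalent pair differing at $0$, so $B\neq\emptyset$.

Now let $b_1,\dots,b_m\in B$ be distinct, and let $y^j,\tilde y^j\in\theta^{-1}(b_j)$ differ at $0$. Take distinct $g_i$ such that $\pi(g_i)$ converges to some $\ell\in K$ and each $\sigma^{g_i}y^j$ converges to some $z^j$. The words $z^j$ are distinct, because $\theta(z^j)=b_j+\ell$. The words $\sigma^{g_i}\tilde y^j$ also converge to $z^j$, and they differ from $\sigma^{g_i}y^j$ at $-g_i$. Lemma 4 gives $m\le C$.

*The map $f$.* The closed sets $\theta(\{z\mid z_0=a\})$, for $a\in\mathcal A$, induce a partition of $K\setminus B$. So $f$ is continuous.

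Call $k\in K$ *generic* if $k\notin B+\pi(G)$. By Baire's theorem, generic points are dense. The only word above a generic point $k$ is $(f(k+\pi(n)))_{n\in G}$. Its shifts also lie above generic points, and they approximate every word above a point $b\in B$. So $f$ takes two values arbitrarily close to $b$. ∎

To identify $K$, we use four standard facts about locally compact abelian groups (Hewitt and Ross, 1979).

- A group that is not totally disconnected receives a non-trivial continuous homomorphism from $\mathbb R$.
- In a totally disconnected group, the compact open subgroups form a neighbourhood basis of $0$.
- A continuous homomorphism from $\mathbb R$ onto a locally compact group is open.
- An open divisible subgroup is a topological direct factor.

**Lemma 13.** *Assume that $U$ is infinite and $K$ is not totally disconnected. Then $K=L\times D$, where $L$ is $\mathbb R$ or $\mathbb T$ and $D$ is discrete. The right- and left-continuous extensions $f^+$ and $f^-$ of $f$ satisfy (E2), and they differ exactly on $B$. The words above a point $k\in K$ are*
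$$y^\pm(k)=\big(f^\pm(k+\pi(n))\big)_{n\in G}.$$

*Proof.* Let $\phi\colon\mathbb R\to K$ be a non-trivial continuous homomorphism, with image $L$. Suppose that some $k$ is not in $B+\pi(G)+L$. Then each map $t\mapsto f(k+\phi(t)+\pi(n))$ is continuous, hence constant. The same word would then lie above all the points $k+\phi(t)$, which is absurd.

So $K$ is a countable union of translates of the compact sets $\phi([-m,m])$. By Baire's theorem, $L$ is open. It follows that $L$ is isomorphic to $\mathbb R$ or $\mathbb T$, and that $K=L\times D$ with $D$ discrete.

By property 3, $f^+$ and $f^-$ differ exactly on $B$. When a generic point tends to $k$ from the right or from the left, the word above it tends to $y^+(k)$ or $y^-(k)$. These two words lie above $k$, since $\theta$ is proper. Conversely, every word above $k$ is a limit of words above generic points, so it is one of the two.

Finally, let $e\in E$. We have $f^\pm(k+\pi(e))=f^\pm(k)$ for $k$ outside the compact set $\theta(U)$. Moreover, $f^\pm$ is constant on all but finitely many of the sets $L\times\{\delta\}$. This gives (E2) for the image of $\Lambda$ in $D$. ∎

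### 4.3 The Toeplitz case

Totally disconnected groups correspond to Toeplitz-like words. These may have linear complexity, but they never have a finite pattern attractor.

**Lemma 14.** *Let $K$ be a non-discrete, totally disconnected, locally compact abelian group, and let $\pi\colon G\to K$ be a homomorphism with dense image. Let $B\subset P\subset K$ be finite and non-empty. Let $f\colon K\setminus B\to\mathcal A$ be continuous and take two values in every neighbourhood of each point of $B$. If $x_n=f(\pi(n))$ whenever $\pi(n)\notin P$, then $x$ has no finite pattern attractor.*

*Proof.* Assume that $\Gamma$ is one, and enlarge $P$ to contain $\pi(\Gamma)$. Choose a compact open subgroup $V$ such that the cosets $p+V$, for $p\in P$, are distinct, and such that $f$ is constant on $p+V$ for $p\in P\setminus B$.

Call a coset *plain* if it avoids $P$ and $f$ is constant on it. Choose an open subgroup $V'\le V$ such that, for each $b\in B$, the set $b+V$ contains two plain cosets of $V'$ with different letters. Choose $V''\le V'$ in the same way for the sets $b+V'$.

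Fix $b\in B$ and two such cosets $O_1,O_2\subset b+V$ of $V'$. For $i=1,2$, let $S_i\subset\pi^{-1}(O_i)$ be a finite set whose image meets every coset of $V''$ in $O_i$. Then $x$ is constant on $S_1$ and on $S_2$, with different letters.

Let $g$ be an occurrence of $x|_{S_1\cup S_2}$ crossing $\Gamma$. Say that $\gamma\in(S_1+g)\cap\Gamma$, and put $p=\pi(\gamma)$. The set $\pi(S_1+g)$ meets every coset of $V''$ in $p+V'$, and $x$ is constant on $S_1+g$. Hence $p\notin B$, and $f$ is constant on $p+V$.

Both sets $\pi(S_i+g)$ lie in $p+V$ and have at least two points, so each has a point outside $P$. Thus $S_1+g$ and $S_2+g$ carry the same letter, a contradiction. ∎

### 4.4 The non-periodic case

**Proposition 15.** *Let $x$ be a non-periodic word with a finite pattern attractor, and let $Z\subset\overline{\mathcal O}(x)$ be just-infinite. Then $x$ is a graft on a non-periodic elementary word of $Z$.*

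*Proof.* Let $\Gamma$ be a finite pattern attractor, and let $U$ be a defect set of $\overline{\mathcal O}(x)$. We use the notation of Section 4.2, with the defect set $U\cap Z$.

Take $z\in U\cap Z$ and $a_i\in G$ such that $\sigma^{a_i}x\to z$. Along a subsequence, $\sigma^{-a_i}z$ converges to some $\tilde y\in Z$. Apply Lemma 5 to the sequence $(\sigma^{a_i}x)$, the constant sequence $z$ and the shifts $-a_i$. It gives a finite set $T$ such that
$$x\text{ agrees with the $H$-invariant word }\tilde y\text{ outside }T+H.\tag{1}$$
Every word of $\overline{\mathcal O}_H(x)$ then agrees with $x$ outside $T+H$. It therefore suffices to find an elementary word in $Z'\cap\overline{\mathcal O}_H(x)$. Put $M=\{g\mid\sigma^gx\in U\}$.

*First case: $U\cap Z$ is finite.* The set $\{g\mid\sigma^g\tilde y\in U\}$ meets finitely many cosets of $H$. By (1), so does $M$. Since $a_i\in M$ for large $i$, we may assume that all $a_i$ lie in one coset $a+H$. Then $\sigma^{-a}z\in\overline{\mathcal O}_H(x)$, and this word is elementary by Proposition 12.

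*Second case: $U\cap Z$ is infinite.* Suppose that $\tilde y$ is periodic. By (1), $M$ meets finitely many cosets of $H$, say $m$ of them. As $U$ is open, the orbit of $z$ then has at most $m$ points in $U$, which contradicts its density in $Z$.

So $\tilde y\in Z'$, and we translate $\theta$ so that $\theta(\tilde y)=0$. With $P=B\cup\pi(T)\cup\pi(\Gamma)$, we have
$$x_n=f(\pi(n))\quad\text{whenever }\pi(n)\notin P.\tag{2}$$
By Lemma 14, $K$ is not totally disconnected, so Lemma 13 applies. We identify $L$ with $L\times\{0\}$.

Fix $b\in B$ and a finite set $S\ni0$. Choose $\eta\in(0,1/4)$ such that no two distinct points of $P-\pi(S)$ differ by an element of $[-2\eta,2\eta]$. By density, there are $u,v\in G$ with $\pi(u)\in b+(0,\eta)$ and $\pi(v)\in b-(0,\eta)$. By (2),
$$(\sigma^ux)|_S=y^+(b)|_S\quad\text{and}\quad(\sigma^vx)|_S=y^-(b)|_S.$$

The pattern of $x$ on $(u+S)\cup(v+S)$ is captured by $\Gamma$. So there are $u',v'$ satisfying the same two equalities, with $u'-v'=u-v$, and with $u'$ or $v'$ in $\Gamma-S$.

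Assume that $u'\in\Gamma-S$, and put $p=\pi(u')$. Then $p\in P-\pi(S)$ and $\pi(v')\in p-(0,2\eta)$. Hence (2) gives $(\sigma^{v'}x)|_S=y^-(p)|_S$. We obtain
$$(\sigma^{u'}x)|_S=y^+(b)|_S\quad\text{and}\quad y^-(p)|_S=y^-(b)|_S.\tag{3}$$
In particular, $x_{u'}=f^+(b)\ne f^-(b)=f^-(p)$. By (2), this forces $p\in P$. If instead $v'\in\Gamma-S$, the same conclusions hold with $p=\pi(v')$, exchanging $u'$ with $v'$ and $+$ with $-$.

Now let $S$ increase to $G$. Along a subsequence, the same alternative occurs with the same $p\in P$; by symmetry, say it is the first. Then (3) gives $y^-(p)=y^-(b)$, and applying $\theta$ gives $p=b$. Hence $b\in\pi(G)$, and all the points $u'$ lie in the single coset $\pi^{-1}(b)$ of $H$. The first equality of (3) then shows that $y^+(0)\in\overline{\mathcal O}_H(x)$.

Since $b$ was arbitrary, $B\subset\pi(G)$, and one of the words $f^\pm\circ\pi$ belongs to $\overline{\mathcal O}_H(x)$. This word lies in $Z'$. It is elementary, after reversing the orientation of $L$ if necessary. ∎

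### 4.5 Final characterisation

If $y$ is non-periodic, then $\mathrm{Per}(y)$ has smaller rank than $G$. The following definition is thus an induction on the rank.

**Definition 16 (Tower).** A word on $G$ is a *tower* if it is periodic, or if it is a graft on a non-periodic elementary word and its tube word is a tower.

**Theorem 17.** *A word on a finitely generated abelian group has a finite pattern attractor if and only if it is a tower.*

*Proof.* We argue by induction on the rank. Periodic words are towers, and they have a finite pattern attractor by Lemma 2. A non-periodic tower has one by the induction hypothesis and Propositions 11 and 8.

Conversely, let $x$ be non-periodic with a finite pattern attractor. By Lemma 3 and Proposition 15, it is a graft on a non-periodic elementary word. By Propositions 11 and 8, its tube word has a finite pattern attractor. The tube word is a tower by the induction hypothesis. ∎

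**Remark 18.** If $\mathrm{Per}(y)$ is trivial, the only graft on $y$ is $y$ itself. On $\mathbb Z$, a non-periodic tower is therefore elementary, with $K=\mathbb Z$ or $K=\mathbb T\times\mathbb Z/q\mathbb Z$. These are the eventually periodic and the circular words. Comparing with Béaur et al. (2026), the latter are the shifts of characteristic quasi-Sturmian words.

On $\mathbb Z^2$, a tower is either elementary, or a graft on an elementary word $y$ with $\mathrm{Per}(y)\cong\mathbb Z$. In the second case, the tube word is any eventually periodic word with at least one tail constantly equal to $y|_T$.

Call $x$ *homogeneous* if all words of $\overline{\mathcal O}(x)$ have the same group of periods. This holds if $x$ is uniformly recurrent, and also if $\overline{\mathcal O}(x)$ is free.

**Corollary 19.** *A homogeneous word has a finite pattern attractor if and only if it is periodic or circular.*

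*Proof.* Sufficiency follows from Proposition 11 and Lemma 2. Conversely, let $x$ be homogeneous and non-periodic, with a finite pattern attractor. In the proof of Proposition 15 we have $Z=Z'$, so the second case occurs and $K$ is compact. The elementary word obtained there is thus circular. It belongs to $\overline{\mathcal O}_H(x)$, which is $\{x\}$ because $H=\mathrm{Per}(x)$. ∎

The next statement extends the eventually perfect attractors of Béaur et al. (2026). Words with non-zero periods reduce to it by passing to $G/\mathrm{Per}(x)$.

**Proposition 20.** *Let $x$ be a circular word with no non-zero period. There are finite sets $F$ and $S_0$ such that, for every finite $S\supset S_0$, each pattern of support $S$ appears exactly once among the $(\sigma^gx)|_S$ with $g\in F-S$. Consequently $p_x(S)=\#(F-S)$, and every pattern attractor of $x$ has at least $\#F$ elements.*

*Proof.* Write $x=f^+\circ\pi$ as in the proof of Corollary 19, and put $F=\pi^{-1}(B)$. Choose $S_0$ projecting onto $D$. By uniform continuity of $\theta$, we can take it so large that, whenever $y^+(k)$ and $y^+(k')$ agree on $S_0$, the points $k$ and $k'$ are joined by an arc too short to contain two points of $B$.

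For $S\supset S_0$, the points of $\pi(F-S)$ cut $K$ into half-open arcs. The pattern $y^+(k)|_S$ is constant on each of them.

Conversely, suppose that $k$ and $k'$ give the same pattern, and let $(k,k']$ be the short arc joining them. For $s\in S$, the arc $(k,k']+\pi(s)$ contains at most one discontinuity, and its endpoints carry the same letter. So it contains none. Distinct arcs therefore give distinct patterns, which proves the first claim.

Finally, add $n$ widely spaced points to $S_0$. Then $p_x(S)\ge n\,\#F$, while $p_x(S)\le(n+\#S_0)\,\#\Gamma$ for any finite pattern attractor $\Gamma$. Letting $n$ grow gives $\#\Gamma\ge\#F$. ∎

## 5 Connected supports

### 5.1 Connected attractors

The proof below uses one result of Béaur et al. (2026, Section 4.6): *a word on $\mathbb Z$ with a finite string attractor has a finite pattern attractor.* It is needed only when $\mathbb Z^d/\mathrm{Per}(x)$ has rank one.

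**Theorem 21.** *A homogeneous word $x\in\mathcal A^{\mathbb Z^d}$ has a finite connected attractor if and only if it is periodic or circular. This applies in particular to uniformly recurrent words.*

*Proof.* By Corollary 19, it suffices to turn a finite connected attractor $\Gamma$ into a finite pattern attractor. We view $x$ as a word on $\mathbb Z^d/\mathrm{Per}(x)\cong\mathbb Z^r\times D$, with $D$ finite. Its orbit closure is then free. The case $r=0$ is trivial.

A set that is connected for one generating set becomes connected for another after thickening by a fixed ball. So we may use the basis of $\mathbb Z^r$ together with $D$ as generators, and assume that $\Gamma=[-R,R]^r\times D$.

*The case $r\ge2$.* Let $\Gamma^+=[-R-1,R+1]^r\times D$. The shell $\Gamma^+\setminus\Gamma$ is connected. Let $Q$ be given by (F1) for $M=(\Gamma^+-\Gamma^+)\setminus\{0\}$. Enlarge $Q$ so that it is connected and contains $\Gamma^+-\Gamma$.

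Consider a pattern $x|_S$. Pick $a\in S$, and let $\Omega$ be the set of occurrences of $x|_{a+Q}$. By the choice of $Q$, the sets $\Gamma^+-g$, for $g\in\Omega$, are pairwise disjoint. Hence the complement $O$ of $\Gamma-\Omega$ is connected: a path entering some $\Gamma-g$ can be diverted along its shell. Moreover, each set $s+Q$ meets $O$.

We can therefore add finitely many points of $O$ to $S+Q$ and obtain a connected set $S'$. Let $g$ be an occurrence of $x|_{S'}$ crossing $\Gamma$. Then $g\in\Omega$, so $O+g$ avoids $\Gamma$. Hence $S+Q+g$ meets $\Gamma$, and $\Gamma-Q$ captures $x|_S$.

*The case $r=1$.* By (F1), after recoding $x$ by large blocks, no column $c_i=(x_{(i,\delta)})_{\delta\in D}$ is fixed by a non-zero element of $D$. Choose one representative in each $D$-orbit of columns. Write $c_i=\sigma^{\phi_i}\bar c_i$, where $\bar c_i$ is the representative and $\phi_i\in D$ is unique. Define a word $u$ on $\mathbb Z$ by
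$$u_i=(\bar c_i,\ \phi_{i+1}-\phi_i).$$

The word $u$ is obtained from $x$ by a $D$-invariant local rule, so it has a finite string attractor. Its orbit closure contains no periodic word, since such a word would come from a word of $\overline{\mathcal O}(x)$ with a non-zero period. By the quoted result and Corollary 19, $u=f\circ\pi$ is circular.

Let $\psi\colon K\to D$ be the second component of $f$, and let $J(n)\in D$ be its jump at $\pi(n)$. Choose $m$ such that the points $\pi(n)$ with $|n|<m$ include all discontinuities of $f$ and meet every circle. The jumps of a step function on a circle sum to zero, so $\sum_nJ(n)=0$.

For $i<j$, put $\psi_{ij}(k)=\sum_{n=i}^{j-1}\psi(k+\pi(n))$. Then $\psi_{ij}(\pi(g))=\phi_{j+g}-\phi_{i+g}$. The function $\psi_{ij}$ can only jump at the points $\pi(g)$, where its jump is $\sum_{n=i+g}^{j+g-1}J(n)$. This sum vanishes unless $i+g$ or $j+g$ lies in $[-m,m]$.

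Let $S\subset\mathbb Z$ be finite and non-empty. Move $k$ to the left from $0$ until $k+\pi(S)$ first meets $\pi([-m,m])$. We stop at some $k=\pi(g)$ such that $S+g$ meets $[-m,m]$. During this move, neither $f(k+\pi(s))$ nor $\psi_{ij}(k)$ changes, for $s,i,j\in S$.

So $\bar c_{s+g}=\bar c_s$ for $s\in S$, and $\phi_{s+g}-\phi_s$ is a constant $\delta$ on $S$. Thus $(g,-\delta)$ is an occurrence of $x|_{S\times D}$. It follows that $[-m,m]\times D$ is a pattern attractor. ∎

Neither the hypothesis on $x$ nor the class of supports can be dropped from this theorem.

**Example 22.** Let $\nu$ be the $2$-adic valuation. Define $x_{(i,j)}=\nu(i)\bmod2$ for $i\ne0$. On column $0$, put $x_{(0,j)}=1$ if $j\ge0$ and $x_{(0,j)}=0$ otherwise. By Lemma 14, applied to the $2$-adic integers with $\pi(i,j)=i$ and $B=P=\{0\}$, this word has no finite pattern attractor.

However, $\Gamma=\{(0,-1),(0,0)\}$ is a connected attractor. A support meeting column $0$ can slide vertically until it meets $\Gamma$. Any other connected support projects to an interval $I\not\ni0$. This interval has a unique element $i_0$ of maximal valuation, and $\nu(i-i_0)=\nu(i)$ for its other elements. The pattern therefore occurs with column $i_0$ moved to column $0$, either far up or far down, and we are back to the first case.

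**Example 23.** Let $u$ be a characteristic Sturmian word with string attractor $\{0,1\}$, and put $x_{(i,j)}=(u_i,u_j)$. This word is uniformly recurrent, and $\{0,1\}^2$ captures all its rectangular patterns. An L-shaped support with $2n-1$ cells and arms of length $n$ carries $(n+1)^2$ patterns. So $x$ has no finite connected attractor.

### 5.2 The complexity of multidimensional Sturmian words

Let $F=\{0,-e_1,\dots,-e_d\}\subset\mathbb Z^d$. Let $\alpha\in\mathbb T^d$ be *totally irrational*, meaning that $n\mapsto n\cdot\alpha\in\mathbb T$ is injective. The points $0,-\alpha_1,\dots,-\alpha_d$ cut $\mathbb T$ into $d+1$ half-open arcs, taken all closed on the left or all closed on the right. Given $\rho\in\mathbb T$, the corresponding *Sturmian word* records at position $n$ the arc containing $\rho+n\cdot\alpha$. We allow any naming of the arcs.

Barbieri and Labbé (2025) proved that Sturmian words satisfy
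$$p_x(S)=\#(F-S)\quad\text{for every non-empty finite connected }S.\tag{4}$$
Their Question 1 asks whether every uniformly recurrent word satisfying (4) is Sturmian.

**Theorem 24.** *Let $d\ge2$.*

1. *If $x$ is uniformly recurrent and satisfies (4), then $x$ lies in the orbit closure of a circular word $f\circ\pi$, where $\pi$ is injective and $f$ has discontinuity set $\pi(F)$.*
2. *If moreover $d=2$, then $x$ is Sturmian.*
3. *For every $d\ge3$, there is a uniformly recurrent word that satisfies (4) and is not Sturmian.*

*Proof.* **1.** Let $X=\overline{\mathcal O}(x)$. Let $Q$ be a large cube centred at $0$, and let $F'\subset F$. The set $Q\setminus F'$ is connected. The set $F-(Q\setminus F')$ equals $F-Q$, except when $F'=F$, in which case only $0$ is missing.

By (4), two patterns on $Q$ therefore differ exactly on $F$. By compactness, there are $y,y'\in X$ with $\Delta(y,y')=F$. All words of $X$ have the same periods, and these periods preserve $F$. So $X$ is free.

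Let $V_S$ be the space of functions $X\to\mathbb Q$ that depend only on the coordinates in $S$. It has dimension $p_X(S)$. We use a linear form of the comparison of occurrences made by Barbieri, Labbé and Starosta (2021). For a locally constant function $\varphi$, put
$$\partial\varphi(n)=\varphi(\sigma^ny)-\varphi(\sigma^ny').$$
If $\varphi\in V_S$, then $\partial\varphi$ is supported in $F-S$.

Let $S_0$ be given by (F1) for $M=(F-F)\setminus\{0\}$. Let $S\supset S_0$ and $s\notin S$, and put $N=(F-s)\setminus(F-S)$. The elements of $\partial V_S$ vanish on $N$. The patterns $(\sigma^ny)|_S=(\sigma^ny')|_S$, for $n\in N$, are pairwise distinct. So if $\varphi$ is the indicator of the pattern $(\sigma^ny)|_{S\cup\{s\}}$, then $\partial\varphi$ equals $1$ at $n$ and $0$ on the rest of $N$.

Hence $\dim\partial V_{S\cup\{s\}}\ge\dim\partial V_S+\#N$. By induction,
$$\dim\partial V_S\ge\#(F-S)-\#(F-S_0)\quad\text{for all }S\supset S_0.$$
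Applying this and (4) to large cubes, we find that $\ker\partial$ has finite dimension. Now for every finite $S$, connected or not,
$$p_X(S)\le\#(F-S)+\dim\ker\partial .$$
So $X$ has linear complexity with slope $d+1$.

Apply Proposition 12 to the minimal space $X$. The group $K$ is compact, $\pi$ is injective, and we may assume that $\theta(y)=\theta(y')=0$. Then $\pi(F)\subset B$ and $\#B\le d+1$, so $B=\pi(F)$.

Every locally constant function on $K$, composed with $\theta$, lies in $\ker\partial$. These functions therefore form a space of finite dimension, so the infinite group $K$ is not totally disconnected. By Lemma 13, $K=\mathbb T\times D$ with $D$ finite, and $f^+\circ\pi\in X$ is the required word.

**2.** A circle cannot carry exactly one discontinuity. For $d=2$, the three points of $\pi(F)$ thus lie on one circle. So $\pi(e_1)$ and $\pi(e_2)$ belong to $\mathbb T\times\{0\}$, and $D$ is trivial. There are three arcs and, by (4), three letters, so each arc has its own letter. By Lemma 13, $x=y^\pm(\rho)$ for some $\rho$, and this word is Sturmian.

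**3.** Take a totally irrational $\alpha$ close to $(\frac13,\dots,\frac13,\frac1{12},\frac7{12})$. Let $K=\mathbb T\times\mathbb Z/2\mathbb Z$ and
$$\pi(n)=(n\cdot\alpha,\ n_{d-1}+n_d).$$
This homomorphism is injective and has dense image. The set $\pi(F)$ cuts the first circle at $A=\{0,-\alpha_1,\dots,-\alpha_{d-2}\}$ and the second at $A'=\{-\alpha_{d-1},-\alpha_d\}$. Let $f$ give a different letter to each of the $d+1$ resulting arcs, closed on the left.

The word $x=f\circ\pi$ is circular, hence uniformly recurrent. Each of its letters determines the parity of $n_{d-1}+n_d$. In a Sturmian word, every letter occurs in both parity classes. So $x$ is not Sturmian.

To prove (4), we show that the $\#(F-S)$ arcs cut out by $\pi(F-S)$ give distinct patterns on a connected set $S$. Points on different circles give different letters. So let $(t,\delta)$ and $(t',\delta)$ be distinct points giving the same pattern. For $s\in S$, let
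$$A_s=\{\tau\in\mathbb T\mid(\tau,\delta)+\pi(s)\in\pi(F)\}.$$
Equality of the letters at $s$ means that $A_s$ is contained in one of the two arcs $(t,t']$ and $(t',t]$.

For neighbours $s$ and $s+e_i$, the pair $(A_s,A_{s+e_i})$ is a translate of one of the following.

- $(A,A-\alpha_i)$ with $i\le d-2$, or $(A',A-\alpha_i)$ with $i\ge d-1$. The two sets share the point $-\alpha_i$.
- $(A',A'-\alpha_i)$ with $i\le d-2$. The sets are close to $\{-\frac1{12},-\frac7{12}\}$ and $\{-\frac5{12},-\frac{11}{12}\}$, whose points alternate around the circle.
- $(A,A'-\alpha_i)$ with $i\ge d-1$. The sets are close to $\{0,-\frac13\}$ and $\{-\frac16,-\frac23\}$, whose points also alternate.

In no case can the two sets lie in complementary arcs. Since $S$ is connected, all the sets $A_s$ lie in the same one of the arcs $(t,t']$ and $(t',t]$. The other arc contains no cut. So the two points belong to the same arc cut out by $\pi(F-S)$, which proves (4). ∎

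## 6 Further work

Two related classifications remain open. The first concerns connected attractors of words that are not homogeneous, where Example 22 shows that Toeplitz words enter the picture. The second concerns attractors for rectangular blocks. There, complexity on general supports need not be linear, so Lemma 5 is unavailable. Is every uniformly recurrent word on $\mathbb Z^2$ with a finite attractor for rectangles either circular, or the image under a local rule of a product of two one-dimensional words, as in Example 23?
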